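\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Forbidden intersections by a second moment argument]{Forbidden intersections in the symmetric group,\\ by a second moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

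\begin{abstract}
Call $\cF\subset S_n$ \emph{$(t-1)$-intersection-free} if the number of points at which two of its members agree is never $t-1$. A \emph{$t$-star} is the family obtained by prescribing the images of $t$ points.

Ellis and Lifshitz proved that, for $n$ large in terms of $t$, the largest $(t-1)$-intersection-free families are exactly the $t$-stars. Their proof uses the representation theory of $S_n$. The later proofs use the spread lemma of Alweiss, Lovett, Wu and Zhang, alone or together with hypercontractivity.

We give a short, self-contained proof that uses none of these tools, and is valid for $n\ge 600t^3\ln n$. Its main step is one application of the second moment method, in which the possible images of each point are split at random into two halves of equal size. We also recover the junta approximation and stability theorems of Ellis and Lifshitz.
\end{abstract}

\maketitle

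\section{Introduction}

How large can a family of objects be if the intersections of its members are restricted? The model answer is the theorem of Erd\H{o}s, Ko and Rado \cite{ekr} on intersecting families of $k$-element sets. Ahlswede and Khachatrian \cite{ak} extended it to families in which any two sets share at least $t$ elements. Erd\H{o}s and S\'os asked what happens when only the single intersection size $t-1$ is excluded. This question has proved harder, and is answered only in certain ranges of the parameters (see, for example, \cite{ff}).

This paper concerns the corresponding question for permutations of $[n]=\{1,\ldots,n\}$. A family $\cF\subset S_n$ is \emph{$t$-intersecting} if every two of its members agree at $t$ or more points, and \emph{$(t-1)$-intersection-free} if no two distinct members agree at exactly $t-1$ points. An \emph{$s$-star} is a coset of the pointwise stabilizer of $s$ points. A $t$-star has both properties, and has $(n-t)!$ members. Deza and Frankl \cite{df} conjectured that no $t$-intersecting family is larger once $n$ is large in terms of $t$. Ellis, Friedgut and Pilpel \cite{efp} proved this; for the case of equality, see \cite{ellis-stab}. Ellis \cite{ellis-forb} conjectured the same bound for $(t-1)$-intersection-free families, and settled the case $t=2$. His conjecture was proved by Ellis and Lifshitz \cite{el}, by means of a regularity lemma, several notions of pseudorandomness, and estimates for the eigenvalues of the derangement graph.

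Two further proofs have appeared since. The simplest known to us is that of Kupavskii and Zakharov \cite{kz}, who obtain the bound $(n-t)!$ when $n>2^{10}t^3\log_2 n$ and $n>2^{25}t^2\log_2^2n$. Their method of spread approximations rests on the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{alwz}. That lemma supplies the disjoint pairs of sets which the method needs, and it enters again, through the improved sunflower bound, in the analysis of the approximating family. Keller, Lifshitz and Sheinfeld \cite{kls} reach the much wider range $t\le cn/\log n$ by combining the spread lemma with hypercontractivity in $S_n$. For recent progress on $t$-intersecting families, see \cite{klms,kup,kkls}.

Our purpose is to show that the Ellis--Lifshitz theorem needs only counting and the Cauchy--Schwarz inequality. We prove it in the following explicit form, whose hypothesis holds for all $n$ sufficiently large depending on $t$, and throughout the range of \cite{kz}.

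\begin{thm}\label{thm:main}
Let $t,n\in\mathbb{N}$ with $n\ge2$ and $n\ge 600t^3\ln n$. Every $(t-1)$-intersection-free family $\cF\subset S_n$ satisfies $|\cF|\le(n-t)!$, and equality holds only if $\cF$ is a $t$-star.
\end{thm}

Ellis and Lifshitz derived their theorem from a structural result, which we also reprove. A \emph{$C$-junta} is a union of at most $C$ stars (possibly none), each of which is an $s$-star for some $s\le C$.

\begin{thm}\label{thm:junta}
Given $r,t\in\mathbb{N}$, there is a constant $C=C(r,t)$ with the following property. Every $(t-1)$-intersection-free family $\cF\subset S_n$ has all but at most $Cn!/n^r$ of its members in some $t$-intersecting $C$-junta.
\end{thm}

We now outline the proofs, and indicate where their ingredients come from. The framework is that of Kupavskii and Zakharov \cite{kz}. Apart from a small remainder, $\cF$ is covered by stars in which it has a `homogeneous' subfamily, meaning one whose density cannot be raised much by prescribing further images. The whole difficulty is to show that any two of these stars have at least $t$ prescriptions in common. If two of them do not, we must find a member of each homogeneous subfamily such that the two agree at exactly $t-1$ points.

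To do so, we choose a common random image for as many points as there are missing agreements. For every other free point, we divide the possible images at random between the two families. It is then enough that each family has a member respecting these choices with probability greater than $1/2$. Dividing the ground set at random is the device of \cite{alwz,kz}, where the probability is estimated by the spread lemma, and random sampling is used to create agreements in \cite{el}. Second moment calculations for spread families are also familiar (see \cite{mnsz}), but if the images are divided by independent coin tosses, the direct calculation gives a probability of only about $1/e$. The point of this paper is that dividing the images of each point into \emph{exactly equal} halves gains a factor of $e$, and this takes the probability past $1/2$. Fixing edge counts is a known way to reduce the variance of the number of perfect matchings in a random graph (see Janson \cite{janson}); we have not seen it used for intersection problems. The common images are handled within the same calculation.

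The stability theorem of \cite{el} follows in a few more lines.

\begin{thm}\label{thm:stability}
Given $r,t\in\mathbb{N}$ with $r>t$, there is a constant $K=K(r,t)$ with the following property. If $n\ge r$, then every $(t-1)$-intersection-free family $\cF\subset S_n$ of size at least $K(n-t-1)!$ has all but at most $K(n-r)!$ of its members in some $t$-star.
\end{thm}

Section \ref{sec:hom} introduces homogeneous families, and Section \ref{sec:moment} contains the second moment argument. Theorem \ref{thm:junta} is proved in Section \ref{sec:junta}, and Theorems \ref{thm:main} and \ref{thm:stability} in Section \ref{sec:main}. The proof of Theorem \ref{thm:main} does not use Section \ref{sec:junta}. Section \ref{sec:conc} discusses what remains open. No result from the papers cited above is used in any proof.

\section{Homogeneous families of permutations}\label{sec:hom}

We identify $\sigma\in S_n$ with the set of pairs $\{(x,\sigma(x)):x\in[n]\}\subset[n]^2$, so that $|\sigma\cap\pi|$ counts the points at which $\sigma$ and $\pi$ agree. The pair $(x,y)$ lies in \emph{row} $x$ and \emph{column} $y$. A \emph{partial permutation} is a subset of a permutation. For $X\subset[n]^2$ and $\cF\subset S_n$, put
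\[
\cF[X]=\{\sigma\in\cF: X\subset\sigma\},\qquad \langle X\rangle=S_n[X].
\]
If $X$ is a partial permutation then $\langle X\rangle$ is an $|X|$-star, of size $(n-|X|)!$; otherwise it is empty. For a family $\cS$ of partial permutations, put $\langle\cS\rangle=\bigcup_{A\in\cS}\langle A\rangle$. We call $\cS$ \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\cS$, including $A=B$. In that case $\langle\cS\rangle$ is $t$-intersecting too. We write $(m)_k=m(m-1)\cdots(m-k+1)$, with $(m)_0=1$, and throughout the paper we set
\[
\tau=1+\frac1{2t}.
\]

The following definition and lemma are standard; see \cite{kz,klms}.

\begin{defn}
Let $A$ be a partial permutation. A non-empty family $\cA\subset\langle A\rangle$ is \emph{homogeneous over $A$} if
\begin{equation}\label{eq:hom}
|\cA[X]|\le\frac{\tau^{|X|}}{(n-|A|)_{|X|}}\,|\cA|
\end{equation}
for every $X\subset[n]^2\setminus A$ with $|X|\le n-|A|$.
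\end{defn}

\begin{lem}\label{lem:hom}
For every non-empty $\cG\subset S_n$, there is a partial permutation $A$ such that $\cG[A]$ is homogeneous over $A$ and $|\cG|\le\tau^{-|A|}n!$.
\end{lem}

\begin{proof}
Choose a partial permutation $A$ maximizing $\tau^{-|A|}|\cG[A]|/(n-|A|)!$. Comparison with the empty set shows that $\cG[A]\ne\emptyset$ and $|\cG|/n!\le\tau^{-|A|}$. If $A\cup X$ is a partial permutation, then comparison with $A\cup X$ gives \eqref{eq:hom} for $\cA=\cG[A]$. If it is not, then $\cA[X]$ is empty.
\end{proof}

\section{A second moment argument for pairs of homogeneous families}\label{sec:moment}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:key}
Let $t\le q\le n/(100t)$. Let $\cA$ and $\cB$ be homogeneous over $A$ and $B$ respectively, where $|A|,|B|\le q$ and $|A\cap B|\le t-1$. Then $|\sigma\cap\pi|=t-1$ for some $\sigma\in\cA$ and $\pi\in\cB$.
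\end{prop}

\begin{proof}
Put $j=t-1-|A\cap B|$. Partition the rows that contain no pair of $A\cup B$ into two sets $J$ and $R$, with $|J|=j$; then $|R|\ge n-3q$. Let $\cA'$ consist of the members of $\cA$ that are disjoint from $B\setminus A$, and let $\cB'$ consist of the members of $\cB$ that are disjoint from $A\setminus B$. By \eqref{eq:hom} for single pairs,
\begin{equation}\label{eq:trim}
|\cA'|\ge\Big(1-\frac{q\tau}{n-q}\Big)|\cA|\ge0.98\,|\cA|.
\end{equation}
If $\sigma\in\cA'$ and $\pi\in\cB'$, then their common pairs in the rows outside $J\cup R$ are precisely those of $A\cap B$. So it suffices to find such $\sigma$ and $\pi$ that agree everywhere on $J$ and nowhere on $R$.

Let $N$ be whichever of $n$ and $n+1$ is even. Independently and uniformly at random, choose an element $y_x\in[n]$ for each $x\in J$, and a set $W_x\subset[N]$ of size $N/2$ for each $x\in R$. Say that $\sigma\in S_n$ \emph{fits} if
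\[
\sigma(x)=y_x\quad\text{for all }x\in J,\qquad\text{and}\qquad\sigma(x)\in W_x\quad\text{for all }x\in R.
\]
Let $Z$ be the number of members of $\cA'$ that fit. We claim that
\begin{equation}\label{eq:half}
\Pr[Z>0]>1/2.
\end{equation}
This will finish the proof. Indeed, replacing every $W_x$ by its complement in $[N]$ preserves the distribution. So by symmetry, with probability greater than $1/2$ some $\pi\in\cB'$ has $\pi(x)=y_x$ for all $x\in J$ and $\pi(x)\notin W_x$ for all $x\in R$. For some outcome both events occur, and this gives the required $\sigma$ and $\pi$.

Each permutation fits with probability $p=n^{-j}2^{-|R|}$, so $\E Z=p|\cA'|$. To bound $\E Z^2$, put
\[
\theta=1-\frac1n,\qquad\lambda=\frac2\theta-1=\frac{n+1}{n-1}.
\]
For distinct $a,b\in[n]$ and $x\in R$, we have
\begin{equation}\label{eq:neg}
\Pr[b\in W_x\mid a\in W_x]=\frac{N/2-1}{N-1}=\frac12\Big(1-\frac1{N-1}\Big)\le\frac\theta2.
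\end{equation}
Fix $\sigma\in\cA'$, and condition on the event that it fits. A permutation $\sigma'$ can then fit only if it agrees with $\sigma$ on all of $J$. If it does, and $D$ is the set of points of $R$ at which the two agree, then by \eqref{eq:neg} it fits with conditional probability at most
\[
(\theta/2)^{|R|-|D|}=(\theta/2)^{|R|}(1+\lambda)^{|D|}=p\,n^j\theta^{|R|}\sum_{L\subset D}\lambda^{|L|}.
\]
Summing over $\sigma'$, and writing $\sigma|_{J\cup L}$ for the set of pairs of $\sigma$ in the rows $J\cup L$, we get
\[
\E[Z\mid\sigma\text{ fits}]\le p\,n^j\theta^{|R|}\sum_{L\subset R}\lambda^{|L|}\,\big|\cA[\sigma|_{J\cup L}]\big|.
\]
Let $m=n-|A|$. Since $|R|\le m-j$, we have $\binom{|R|}{k}\le(m-j)_k/k!$. Hence, by \eqref{eq:hom}, the last sum is at most
\[
|\cA|\sum_{k=0}^{|R|}\binom{|R|}{k}\frac{\lambda^k\tau^{j+k}}{(m)_j\,(m-j)_k}\le|\cA|\,\frac{\tau^je^{\lambda\tau}}{(m)_j}.
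\]
As $\E Z^2=\sum_{\sigma\in\cA'}p\,\E[Z\mid\sigma\text{ fits}]$, it follows that
\begin{equation}\label{eq:ratio}
\frac{\E Z^2}{(\E Z)^2}\le\frac{|\cA|}{|\cA'|}\cdot\frac{n^j}{(m)_j}\cdot\theta^{|R|}\cdot\tau^je^{\lambda\tau}.
\end{equation}
The first two factors are each at most $1/0.98<e^{0.03}$, by \eqref{eq:trim} and because
\[
(m)_j/n^j\ge(1-2q/n)^t\ge1-2tq/n\ge0.98.
\]
The third is at most $e^{-|R|/n}\le e^{-0.97}$. Since $n\ge100$, we have $\lambda\tau\le\tau+0.04$, so the fourth is at most
\[
\exp\Big(\frac{t-1}{2t}+1+\frac1{2t}+0.04\Big)=e^{1.54}.
\]
Thus \eqref{eq:ratio} is at most $e^{0.63}<2$. By Cauchy--Schwarz, $\Pr[Z>0]\ge(\E Z)^2/\E Z^2>1/2$, which is \eqref{eq:half}.
\end{proof}

\begin{remark}
Had the elements of $W_x$ been chosen by independent coin tosses, \eqref{eq:neg} would hold only with $\theta=1$. The factor $\theta^{|R|}\approx1/e$ would then be missing from \eqref{eq:ratio}, and the bound would be at least $e$ for every choice of $\tau\ge1$.
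\end{remark}

We can now approximate $\cF$ by a $t$-intersecting family of small partial permutations, in the manner of \cite{kz}.

\begin{cor}\label{cor:approx}
Let $r,t,n\in\mathbb{N}$ with $n\ge2$, put $q=3rt\ln n$, and suppose that $n\ge100tq$. If $\cF\subset S_n$ is $(t-1)$-intersection-free, then there is a $t$-intersecting family $\cS$ of partial permutations, each of size at most $q$, such that
\[
|\cF\setminus\langle\cS\rangle|\le n!/n^r\le(n-r)!.
\]
\end{cor}

\begin{proof}
Let $\cS$ consist of all partial permutations of size at most $q$ over which some subfamily of $\cF$ is homogeneous. Since $q\ge t$, Proposition \ref{prop:key} shows that $\cS$ is $t$-intersecting. (The two permutations it provides are distinct, as $t-1<n$.) If $\cG=\cF\setminus\langle\cS\rangle$ is non-empty, let $A$ be given by Lemma \ref{lem:hom}. As $\cG[A]\neq\emptyset$, we have $A\notin\cS$, and so $|A|>q$. Therefore $|\cG|\le\tau^{-q}n!\le n!/n^r$, because $\ln\tau\ge1/(2t+1)\ge1/(3t)$.
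\end{proof}

\section{Proof of the junta approximation theorem}\label{sec:junta}

To prove Theorem \ref{thm:junta}, we must replace the family in Corollary \ref{cor:approx} by one of bounded size. We use a version of the classical branching argument of Erd\H{o}s and Lov\'asz \cite{erdos-lovasz}.

\begin{lem}\label{lem:branch}
Let $k\in\mathbb{N}$ with $k\le q\le n$, and let $\cS$ be a $t$-intersecting family of partial permutations of size at most $q$. Then there is a $t$-intersecting family $\cT$ of at most $q^k$ partial permutations, each of size less than $k$, such that $|\langle\cS\rangle\setminus\langle\cT\rangle|\le q^k(n-k)!$.
\end{lem}

\begin{proof}
We may assume that $\cS$ is non-empty and, by enlarging it, that it is maximal subject to the hypotheses. Grow a tree of partial permutations from the root $\emptyset$, as follows. A node $X$ is a leaf if $X\in\cS$ or $|X|=k$. Otherwise, there is some $B\in\cS$ with $|B\cap X|<t$: this is trivial if $|X|<t$, and follows from maximality if not. The children of $X$ are then the partial permutations of the form $X\cup\{u\}$ with $u\in B\setminus X$.

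The tree has at most $q^k$ leaves. Every $\sigma\in\langle\cS\rangle$ has at least $t$ pairs in common with $B$, so if it contains $X$ then it contains a child of $X$. Hence $\sigma$ contains a leaf that belongs to $\cS$ or has size $k$. Take $\cT$ to be the set of leaves that belong to $\cS$ and have size less than $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:junta}]
We may assume that $n$ is large in terms of $r$ and $t$, since the empty junta will do if $C\ge n^r$. Let $q$ and $\cS$ be as in Corollary \ref{cor:approx}. Lemma \ref{lem:branch}, with $k=r+1$, gives a $t$-intersecting family $\cT$ whose members have size at most $r$, such that
\[
|\langle\cS\rangle\setminus\langle\cT\rangle|\le(3rt\ln n)^{r+1}(n-r-1)!\le(n-r)!.
\]
Apply the lemma again, to $\cT$, with both $q$ and $k$ replaced by $r$. This gives a $t$-intersecting family $\cU$ of at most $r^r$ partial permutations, each of size less than $r$, such that
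\begin{equation}\label{eq:junta}
|\cF\setminus\langle\cU\rangle|\le(r^r+2)(n-r)!.
\end{equation}
Since $(n-r)!\le2n!/n^r$ for large $n$, the junta $\langle\cU\rangle$ is as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We argue directly from Corollary \ref{cor:approx}. First we find a $t$-star containing almost all of $\cF$, using the usual maximization for locating a spread subfamily (compare \cite{kz,kup}). Then we rule out exceptional members by counting derangements, as in \cite{el}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cF$ be $(t-1)$-intersection-free with $|\cF|\ge(n-t)!$. We show that $\cF$ is a $t$-star. Apply Corollary \ref{cor:approx} with $r=2t$, so that $q=6t^2\ln n$ and $n\ge100tq$. Put $\cF_0=\cF\cap\langle\cS\rangle$. Then
\begin{equation}\label{eq:F0}
|\cF\setminus\cF_0|\le(n-2t)!,\qquad\text{and so}\qquad|\cF_0|>\tfrac12(n-t)!.
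\end{equation}
Choose $X\subset[n]^2$ maximizing $(2q)^{|X|}|\cF_0[X]|$. Then $\cF_0[X]\ne\emptyset$, so $X$ is a partial permutation.

We claim that $|X\cap B|\ge t$ for every $B\in\cS$. Suppose this fails for some $B$. Every member of $\cF_0$ has at least $t$ pairs in common with $B$, so every member of $\cF_0[X]$ contains a pair $u\in B\setminus X$. By the choice of $X$,
\[
|\cF_0[X]|\le\sum_{u\in B\setminus X}|\cF_0[X\cup\{u\}]|\le q\cdot\frac{|\cF_0[X]|}{2q},
\]
which is impossible. This proves the claim.

It follows that $|X|=t+k$ for some $k\ge0$, and that every member of $\cF_0$ contains a $t$-element set $T\subset X$. For each such $T$, the choice of $X$ gives $|\cF_0[T]|\le(2q)^k|\cF_0[X]|\le(2q)^k(n-t-k)!$. Hence
\[
|\cF_0|\le\binom{t+k}{k}(2q)^k(n-t-k)!\le\Big(\frac{4etq}{n-t}\Big)^k(n-t)!\le2^{-k}(n-t)!.
\]
Here we used $\binom{t+k}{k}\le(t+1)^k\le(2t)^k$, and the bound $(m)_k\ge(m!)^{k/m}\ge(m/e)^k$ with $m=n-t$. By \eqref{eq:F0} we must have $k=0$. So $\langle X\rangle$ is a $t$-star containing $\cF_0$, and as $|\cF|\ge|\langle X\rangle|$,
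\begin{equation}\label{eq:missing}
|\langle X\rangle\setminus\cF|\le|\cF\setminus\langle X\rangle|\le(n-2t)!.
\end{equation}

Suppose that there is some $\rho\in\cF\setminus\langle X\rangle$. Then $|\rho\cap X|\le t-1$. At least $n-2t\ge t$ pairs of $\rho$ share neither a row nor a column with $X$. Adding $t-1-|\rho\cap X|$ of them to $X$, we obtain a partial permutation $Y$ with $|Y\cap\rho|=t-1$ and $|Y|\le2t-1$. Let $\ell=n-|Y|$. The pairs of $\rho$ that lie in the $\ell$ rows and $\ell$ columns unused by $Y$ extend to a bijection between those rows and columns. The number of ways to complete $Y$ to a permutation while avoiding this bijection is the number of derangements of $\ell$ points, namely $\ell!\sum_{i=0}^{\ell}(-1)^i/i!\ge\ell!/3$. Each completion lies in $\langle X\rangle$ and agrees with $\rho$ at exactly $t-1$ points, so it is not in $\cF$. Thus
\[
|\langle X\rangle\setminus\cF|\ge(n-2t+1)!/3>(n-2t)!,
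\]
contrary to \eqref{eq:missing}. Therefore $\cF\subset\langle X\rangle$, and comparing sizes gives $\cF=\langle X\rangle$.
\end{proof}

The stability theorem is deduced from the junta approximation just as in \cite{el}.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Take $K>2r^r+2$, and so large that the hypothesis $|\cF|\ge K(n-t-1)!$ forces $n$ to be large enough for \eqref{eq:junta}. If every member of $\cU$ had more than $t$ pairs, then \eqref{eq:junta} would give $|\cF|\le(2r^r+2)(n-t-1)!$, a contradiction. So some $T\in\cU$ has size $t$. Since $\cU$ is $t$-intersecting, all its members contain $T$. Hence $\langle\cU\rangle=\langle T\rangle$, and \eqref{eq:junta} gives the result.
\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

The dependence on $t$ in Theorem \ref{thm:main} has a simple source. To keep \eqref{eq:ratio} below $2$, we took $\tau=1+O(1/t)$. A remainder as small as $(n-2t)!$ then calls for $q$ of order $t^2\ln n$, and our estimates require $n$ to be a large multiple of $tq$. The conclusion is known to hold well beyond this range \cite{kls}, which suggests the following question.

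\begin{question}
Is there a comparably elementary proof of the conclusion of Theorem \ref{thm:main} for all $t\le cn/\log n$, where $c>0$ is an absolute constant?
\end{question}

As far as we know, the true range of validity is still undetermined. Examples in \cite{kls} show that the conclusion fails for some $t$ slightly below $n/2$. It would be interesting to know whether it holds for all $t\le cn$.

\end{document}
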